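\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Torus}{\mathbb T_q}
\newcommand{\Ad}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
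\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\title[The second term, uniformly in $k$]
{Lonely Runners over Function Fields:\\ The Second Term, Uniformly in $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J71, 11T55, 05D05}
\keywords{Lonely runner conjecture, function fields, adeles, incidence estimates, GCD graphs}

\begin{document}

\begin{abstract}
Let $C_k(q)$ denote the smallest number of nonzero polynomial speeds over $\Fq$ whose loneliness is below $q^{-k}$. The union bound gives $C_k(q)>q^k$, and the lonely runner conjecture of Chow and Rimani\'c predicts that $C_k(q)=q^k+q^{k-1}+\cdots+1$. We prove that the predicted second term is correct, uniformly in $k$:
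\[
 C_k(q)=q^k+\bigl(1+O(q^{-1/2000})\bigr)q^{k-1},
\]
with an absolute implied constant. We also prove that $C_k(q)\ge q^k+cq^{k-1}$ for all $q$ and $k$, with $c>0$ absolute. Thus, over every fixed finite field, the union bound can be improved by a constant factor as the number of runners grows. In the other direction, we show that over $\mathbb F_2$ the conjecture fails for every $k\ge3$, and by a constant factor: $C_k(2)\le(12\cdot2^k+1)/7$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The classical Lonely Runner Conjecture}

The conjecture of Wills \cite{Wills} and Cusick \cite{Cusick} states that for any $n$ positive integers $v_1,\ldots,v_n$ there is a real $t$ such that every $tv_i$ is at distance at least $1/(n+1)$ from $\mathbb Z$. Its history is described in \cite{Survey}, and recent verifications for small $n$ can be found in \cite{Allikvere}.

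For large $n$, the union bound proves the statement with $1/(2n)$ in place of $1/(n+1)$. Perarnau and Serra \cite{PerarnauSerra} used pair correlations to sharpen earlier gains of order $n^{-2}$. Tao \cite{Tao} used third moments to gain a further factor $(\log n)^{1-o(1)}$. Bedert \cite{Bedert} obtained $1/(2n)+n^{-5/3-o(1)}$ by means of Riesz products, and a refinement with exponent $13/8$ is reported in \cite{Hu}. None of these arguments changes the leading constant $1/2$.

\subsection{The function-field model}

Chow and Rimani\'c \cite{CR} transferred the problem to $\Fq[T]$. Give $\Fq((T^{-1}))$ the absolute value with $\abs T=q$, write $\norm\beta$ for the distance from $\beta$ to $\Fq[T]$, and let $\Torus=T^{-1}\Fq[[T^{-1}]]$ carry its Haar probability measure. The loneliness of a finite family $\cF\subset\Fq[T]\setminus\{0\}$ of speeds is
\[
 \delta(\cF):=\sup_{\alpha\in\Torus}\min_{f\in\cF}\norm{\alpha f}.
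\]
For $k\ge1$ we follow \cite{Hu} in writing
\[
 C_k(q):=\min\{\abs\cF:\delta(\cF)<q^{-k}\},
 \qquad
 Q_k=Q_k(q):=1+q+\cdots+q^k.
\]
Each speed $f$ satisfies $\norm{\alpha f}<q^{-k}$ on a subgroup of measure $q^{-k}$. The subgroups belonging to the monic polynomials of degree at most $k$ cover $\Torus$. It follows that $q^k<C_k(q)\le Q_k(q)$; see \cite{CR}.

\begin{conjecture}[Chow--Rimani\'c]\label{conj:CR}
For all $q$ and $k$, one has $C_k(q)=Q_k(q)$.
\end{conjecture}

Chow and Rimani\'c verified this for speeds of small degree and showed that $C_2(q)\ge q^2+0.4877q-O(1)$. Hu \cite{Hu} raised the constant to $0.5829\ldots$ asymptotically, and proved that $C_k(q)\ge q^k+c_kq^{2/3}$ when $q$ is large in terms of $k$. Under an additional hypothesis on the family, Hu obtained the lower bound $q^k+(1/2-o(1))q^{k-1}$ for fixed $k$. The same paper contains a counterexample, found by computer, which shows that $C_3(2)\le13$. It asks for the estimate $C_k(q)\ge q^k+(1-o(1))q^{k-1}$, and also for results in which $k$ may grow.

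The dependence on $k$ is central to the analogy. The classical problem fixes the ring $\mathbb Z$ and lets the number of runners grow. Its counterpart is therefore the regime in which $q$ is fixed and $k\to\infty$, and the improved lower bounds just quoted do not apply there.

\subsection{Main results}

We begin by showing that the failure over $\mathbb F_2$ is not an accident of small parameters.

\begin{theorem}\label{thm:binary}
For $k\ge1$, let $\cF_k$ consist of the nonzero $f\in\mathbb F_2[T]$ of degree at most $k+1$ whose orders of vanishing at $0$ and at $1$ are congruent modulo $3$. Then $\delta(\cF_k)<2^{-k}$, and
\[
 C_k(2)\le\abs{\cF_k}\le\frac{12\cdot2^k+1}{7}.
\]
In particular, $C_k(2)<Q_k(2)$ for every $k\ge3$, and $\limsup_k C_k(2)/Q_k(2)\le6/7$.
\end{theorem}

The family $\cF_3$ is exactly the thirteen-element example of \cite{Hu}.

Our main estimate concerns the measure of the lonely times,
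\[
 \Lambda_k(\cF):=\operatorname{meas}\{\alpha\in\Torus:\norm{\alpha f}\ge q^{-k}\text{ for all }f\in\cF\}.
\]
For $q^k$ speeds the union bound gives only $\Lambda_k(\cF)\ge0$.

\begin{theorem}\label{thm:measure}
There are absolute constants $c,C>0$ such that, for every prime power $q$, every $k\ge1$, and every family $\cF$ of at most $q^k$ nonzero polynomials over $\Fq$,
\[
 \Lambda_k(\cF)\ge\frac1q\max\bigl\{c,\ 1-Cq^{-1/2000}\bigr\}.
\]
\end{theorem}

This is asymptotically sharp. Any $q^k$ monic polynomials of degree at most $k$ can be completed to a cover by $Q_k-q^k$ further speeds, so they have $\Lambda_k<1/(q-1)$.

\begin{theorem}\label{thm:main}
With the same constants, for every prime power $q$ and every $k\ge1$,
\[
 C_k(q)\ge q^k+\max\bigl\{c,\ 1-Cq^{-1/2000}\bigr\}\,q^{k-1}.
\]
Consequently:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $C_k(q)=q^k+(1+O(q^{-1/2000}))q^{k-1}$, uniformly in $k$;
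\item $\inf_{k\ge1}C_k(q)/q^k>1$ for every $q$.
\end{enumerate}
\end{theorem}

Part (i) is the second-term estimate requested in \cite{Hu}, with no relation imposed between $q$ and $k$. For example, over any one sufficiently large field it closes $99\%$ of the gap between the union bound and Conjecture~\ref{conj:CR}, for all $k$ at once. Part (ii) is the function-field form of an improvement of the leading constant $1/2$. Together with Theorem~\ref{thm:binary}, it shows that over $\mathbb F_2$ neither the union bound nor the conjecture gives the right leading constant.

\subsection{The method}

We lift the times to $\Ad/K$, where $K=\Fq(T)$ and $\Ad$ is its ring of adeles. A speed then becomes a box in $\Ad$ of measure $q^{-k}$, and all places of $K$ play the same role. For $q^k$ speeds the covering multiplicity $\Phi$ has mean one, so the uncovered measure equals the overlap $\E(\Phi-1)_+$. Two boxes always overlap near the origin of $\Ad$. They may also overlap after a translation by a nonzero element of $K$, and we call this a \emph{collision}. Two speeds collide exactly when their ratio has height greater than $k$.

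Suppose that most pairs of speeds collide. The collisions then have total mass about one. As in the third-moment argument of Tao \cite{Tao}, the overlap can be small only if these collisions occur at times of high multiplicity. We show that almost all of them occur at multiplicity at most $(1+o(1))q$. To do so, we enlarge every box by a factor $q$. The enlarged multiplicity is concentrated near $q$ by a second-moment estimate. Each collision of the original boxes gives about $q^2$ collisions of the enlarged boxes, through $q$ dilations and $q$ translations, and the multiplicity does not decrease in the process. The images are spread evenly enough for the concentration to pass back to the original scale. Thickening in order to bound points of high multiplicity is an idea from incidence geometry; compare Guth, Solomon, and Wang \cite{GSW}. Only pair correlations are used, and this is why nothing depends on $k$.

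Suppose instead that many pairs do not collide. We then use the GCD-graph method of Koukoulopoulos and Maynard \cite{KM}, in the form given by Green and Walker \cite{GW}. It shows that the family is dense in a set of the shape $\{ga/b\}$, with $g$ fixed and with $a,b$ of prescribed degrees. In such a set the overlaps near the origin can be counted directly.

\subsection{Status of the statements and organisation}

All three theorems are unconditional, and their proofs use no computation. We have not optimised the exponent $1/2000$. We do not prove the exact equality $C_k(q)=Q_k(q)$ in any new case.

Section~\ref{sec:model} sets up the adelic model, and Section~\ref{sec:binary} proves Theorem~\ref{thm:binary}. Section~\ref{sec:thick} contains the thickening argument. Pairs without collisions are studied in Section~\ref{sec:close}. The two cases are combined in Section~\ref{sec:proof}, and Section~\ref{sec:open} lists some questions. Implied constants are absolute unless a subscript indicates otherwise, and $z_+:=\max\{z,0\}$.

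\section{The adelic covering model}\label{sec:model}

\subsection{Divisors and boxes}

The places $P$ of $K=\Fq(T)$ are the monic irreducible polynomials and the place $\infty$, which has degree one. We write $v_P$ for the valuation, $K_P$ for the completion, and $\abs P:=q^{\deg P}$. For a divisor $\fa=\sum_P\fa_PP$, put
\[
 \deg\fa:=\sum_P\fa_P\deg P,
 \qquad
 \abs\fa_1:=\sum_P\abs{\fa_P}\deg P.
\]
The number of effective divisors of degree $n$ is $Q_n$, where $Q_0=1$ and $Q_n=0$ for $n<0$. We shall use the bounds $Q_n\le2q^n$ and $Q_{n-e}\le q^{-e}Q_n$ for $e\ge0$.

A \emph{box} is a compact open subgroup of $\Ad$ of the form
\[
 B(\fa):=\{x\in\Ad:v_P(x_P)\ge\fa_P\text{ for every }P\}.
\]
By partial fractions, $\Ad=K\oplus B(\infty)$. Normalise the Haar measure $\mu$ on $\Ad$ by $\mu(B(\infty))=1$. It induces a probability measure on $\Ad/K$, for which we write $\Prob$ and $\E$. Multiplication by an element of $K^\times$ preserves $\mu$. We have
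\begin{equation}\label{eq:RR}
 \mu(B(\fa))=q^{1-\deg\fa},
 \qquad
 \abs{K^\times\cap B(\fa)}=\bigl(\mu(B(\fa))-1\bigr)_+,
\end{equation}
the second identity being the Riemann--Roch theorem for the projective line. The intersection and the sum of two boxes are the boxes of the coefficientwise maximum and minimum. Hence
\begin{equation}\label{eq:modular}
 \mu(B\cap B')\,\mu(B+B')=\mu(B)\,\mu(B').
\end{equation}

Let $\pi:\Ad\to\Ad/K$ be the projection. For a locally constant function $w$ of compact support on $\Ad$, define
\[
 w^\sharp(t):=\sum_{\pi(x)=t}w(x),
 \qquad\text{so that}\qquad
 \E w^\sharp=\int w\,d\mu.
\]

\begin{lemma}\label{lem:pair}
For any two boxes $B$ and $B'$,
\begin{equation}\label{eq:pair}
 \sum_{\rho\in K^\times}\mu\{x\in B:x+\rho\in B'\}
 =\mu(B\cap B')\bigl(\mu(B+B')-1\bigr)_+
 \le\mu(B)\mu(B').
\end{equation}
Consequently, if $0\le w\le\sum_jc_j\one_{B_j}$ for finitely many boxes $B_j$ and constants $c_j\ge0$, then
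\begin{equation}\label{eq:second}
 \E(w^\sharp)^2\le\int w^2\,d\mu+\Bigl(\sum_jc_j\mu(B_j)\Bigr)^2.
\end{equation}
\end{lemma}

\begin{proof}
The set $\{x\in B:x+\rho\in B'\}$ is a coset of $B\cap B'$ if $\rho\in B+B'$, and is empty otherwise. Thus \eqref{eq:pair} follows from \eqref{eq:RR} and \eqref{eq:modular}. For \eqref{eq:second}, write $\E(w^\sharp)^2=\sum_{\rho\in K}\int w(x)w(x+\rho)\,d\mu(x)$ and apply \eqref{eq:pair} to the terms with $\rho\ne0$.
\end{proof}

\subsection{The covering multiplicity}

For a finite set $\cD$ of divisors, put
\[
 m_\cD:=\sum_{\fa\in\cD}\one_{B(\fa)},
 \qquad
 \Phi_\cD:=m_\cD^\sharp.
\]
To a nonzero polynomial $f$ we attach the divisor $\fa_f:=(k+1)\infty-\dv f$, which has degree $k+1$. Distinct monic polynomials have distinct divisors.

\begin{lemma}\label{lem:lift}
Let $t\in B(\infty)$, and let $\alpha=t_\infty\in\Torus$. Then $\norm{\alpha f}<q^{-k}$ if and only if $t\in B(\fa_f)+K$.
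\end{lemma}

\begin{proof}
The second condition says that $ft-a\in B((k+1)\infty)$ for some $a\in K$. At the finite places this means that $a$ is a polynomial. At $\infty$ it means that $\abs{\alpha f-a}\le q^{-k-1}$.
\end{proof}

In Theorem~\ref{thm:measure} we may make the speeds monic, remove repetitions, and add further speeds, since none of these operations increases $\Lambda_k$. From now on, except in Section~\ref{sec:binary}, we assume that $\cF$ consists of exactly $q^k$ distinct monic polynomials. We write
\[
 \cA:=\{\fa_f:f\in\cF\},
 \qquad m:=m_\cA,
 \qquad \Phi:=\Phi_\cA,
 \qquad \Lambda:=\Lambda_k(\cF).
\]
By Lemma~\ref{lem:lift}, $\Lambda=\Prob(\Phi=0)$. Since $\E\Phi=1$, and since $((m-1)_+)^\sharp\le(\Phi-1)_+$ pointwise,
\begin{equation}\label{eq:loss}
 \Lambda=\E(\Phi-1)_+
 \ge\int(m-1)_+\,d\mu
 =\sum_{\fa\in\cA}\int_{B(\fa)}\Bigl(1-\frac1m\Bigr)d\mu.
\end{equation}

\subsection{Collisions}

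A \emph{collision} of a finite set $\cD$ of divisors is a quadruple $(\fa,\fb,\rho,x)$ with
\[
 \fa,\fb\in\cD,\qquad \rho\in K^\times,\qquad x\in B(\fa),\qquad x+\rho\in B(\fb).
\]
We allow $\fa=\fb$. The \emph{mass} of a set of collisions is computed with counting measure in $(\fa,\fb,\rho)$ and with $\mu$ in $x$. We say that the collision lies \emph{over} $\pi(x)$. The mass of a set of collisions is thus the expected number of its members lying over a random $t\in\Ad/K$.

There are exactly $\Phi_\cD(t)$ pairs $(\fa,x)$ with $\fa\in\cD$, $x\in B(\fa)$, and $\pi(x)=t$. The collisions over $t$ correspond to the ordered choices of two such pairs with different second coordinates.

For $\fa,\fb\in\cA$, put $H(\fa,\fb):=\frac12\abs{\fa-\fb}_1$. In terms of speeds, this is the height
\[
 H(\fa_f,\fa_g)=\max\{\deg f,\deg g\}-\deg\gcd(f,g).
\]
We have $\mu(B(\fa)+B(\fb))=q^{H(\fa,\fb)-k}$. By \eqref{eq:pair}, the collisions belonging to the ordered pair $(\fa,\fb)$ have mass
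\begin{equation}\label{eq:mass}
 q^{-2k}\bigl(1-q^{k-H(\fa,\fb)}\bigr)_+.
\end{equation}
Call the pair \emph{close} if $H(\fa,\fb)\le k$, and \emph{distant} otherwise. A close pair has no collisions. The collisions of a distant pair have mass at least $(1-1/q)q^{-2k}$.

\section{Counterexamples over \texorpdfstring{$\mathbb F_2$}{F2}}\label{sec:binary}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Fix $\alpha\in\mathbb T_2$. The polynomials $f$ of degree at most $k+1$ with $\norm{\alpha f}<2^{-k}$ form a vector space $V$. It is defined by $k$ linear equations in $k+2$ unknowns, so it contains a two-dimensional subspace $\{0,f,g,f+g\}$. We must show that $V$ meets $\cF_k$.

If one of $f,g,f+g$ vanishes at neither $0$ nor $1$, then it belongs to $\cF_k$. Otherwise two of the three vanish at the same point, and hence $f$ and $g$ have a common linear factor. Write
\[
 \alpha f=a+\theta,\qquad \alpha g=b+\theta',
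\]
with $a,b\in\mathbb F_2[T]$ and $\abs\theta,\abs{\theta'}\le2^{-k-1}$. The polynomial $ga-fb=f\theta'-g\theta$ has absolute value at most one and is divisible by a linear polynomial, so it is zero.

Let $r/u$ be the fraction $a/f=b/g$ in lowest terms. Then $u$ divides $f$ and $g$. As $f\ne g$, we may assume that $f/u$ is nonconstant. It follows that
\[
 \deg u\le k,
 \qquad
 \abs{\alpha u-r}=\frac{\abs\theta}{\abs{f/u}}\le2^{-k-2}.
\]
Therefore $u$, $Tu$, and $(T+1)u$ all lie in $V$. The function $v_T-v_{T+1}$ takes three consecutive values on these polynomials, so one of them belongs to $\cF_k$. This proves that $\delta(\cF_k)<2^{-k}$.

To count $\cF_k$, let $\zeta$ be a primitive complex cube root of unity. Let $s_n$ be the sum of $\zeta^{v_T(f)-v_{T+1}(f)}$ over the nonzero $f$ of degree at most $n$. Changing two Euler factors in the zeta function $(1-2z)^{-1}$ gives
\[
 \sum_{n\ge0}s_nz^n
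 =\frac1{1-z}\cdot\frac1{1-2z}\cdot\frac{(1-z)^2}{1+z+z^2}
 =\frac17\left(\frac2{1-2z}+\frac{5-4z-z^2}{1-z^3}\right).
\]
Thus $s_n$ is real and at most $(2^{n+1}+5)/7$. Hence
\[
 \abs{\cF_k}=\frac{2^{k+2}-1+2s_{k+1}}3\le\frac{12\cdot2^k+1}7,
\]
which is less than $2^{k+1}-1$ when $k\ge3$.
\end{proof}

\section{Thickening and the multiplicity of collisions}\label{sec:thick}

\subsection{Concentration at one place}

We shall translate boxes in the direction of a single completion $K_P$. For this purpose we need most of them to have the same side length at $P$.

\begin{lemma}\label{lem:conc}
For every place $P$ there is an integer $n_P$ such that
\[
 \abs{\{\fa\in\cA:\fa_P\ne n_P\}}\ll\bigl(\abs P^{-1}+\Lambda\bigr)^{1/2}q^k.
\]
\end{lemma}

\begin{proof}
Fix an integer $n$, and split $\cA$ into $\cA'=\{\fa:\fa_P\le n\}$ and $\cA''=\{\fa:\fa_P>n\}$. Let their sizes be $\lambda'q^k$ and $\lambda''q^k$. Put
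\[
 U:=\{\Phi_{\cA'}\ge1\}\subset\Ad/K,
 \qquad
 \Omega:=\bigcup_{\fa\in\cA''}B(\fa)\subset\Ad.
\]
By \eqref{eq:loss},
\begin{equation}\label{eq:UOmega}
 \Prob(U)\ge\lambda'-\Lambda,
 \qquad
 \mu(\Omega)\ge\lambda''-\Lambda,
 \qquad
 \E\,\one_U\one_\Omega^\sharp\le\Lambda.
\end{equation}

Regard $G:=\{y\in K_P:v_P(y)\ge n\}$ as a compact subgroup of $\Ad$, and let $w(x)$ be the average of $\one_\Omega(x+y)$ over $y\in G$. Every point of $\Omega$ has valuation greater than $n$ at $P$, so $w\le\abs P^{-1}$. Moreover, $\int w\,d\mu=\mu(\Omega)\le1$, and
\[
 w\le\sum_{\fa\in\cA''}\frac{\mu(B(\fa))}{\mu(B(\fa)+G)}\one_{B(\fa)+G},
\]
where each $B(\fa)+G$ is a box. Thus \eqref{eq:second} gives
\[
 \Var(w^\sharp)\le\abs P^{-1}+(\lambda'')^2-\mu(\Omega)^2\le\abs P^{-1}+2\Lambda.
\]
The set $U$ is invariant under translation by $G$. Therefore
\[
 \E\,\one_U\one_\Omega^\sharp=\E\,\one_Uw^\sharp
 \ge\Prob(U)\mu(\Omega)-\Var(w^\sharp)^{1/2}.
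\]
Combining this with \eqref{eq:UOmega}, we obtain $\lambda'\lambda''\ll(\abs P^{-1}+\Lambda)^{1/2}$. Now let $n_P$ be a median of the integers $\fa_P$, and apply the last bound with $n=n_P$ and with $n=n_P-1$.
\end{proof}

\subsection{The thickened family}

For the rest of this section, let $i\ge1$ be an integer, put $R:=q^i$, and assume that
\begin{equation}\label{eq:hyp}
 \Lambda\le1/R.
\end{equation}
For large $q$ we shall take $i=1$. Call a collision $(\fa,\fb,\rho,x)$ of a set $\cD$ \emph{crowded} if
\[
 m_\cD(x)\ge2
 \qquad\text{or}\qquad
 \Phi_\cD(\pi(x))>R+R^{3/4}.
\]
Define
\[
 \widetilde\fa:=\fa-i\infty,
 \qquad
 \widetilde\cA:=\{\widetilde\fa:\fa\in\cA\}.
\]
Each box $B(\widetilde\fa)$ has measure $Rq^{-k}$. By \eqref{eq:pair}, the collisions of $\widetilde\cA$ have total mass at most $R^2$.

\begin{lemma}\label{lem:thick}
The crowded collisions of $\widetilde\cA$ have mass $O(R^{3/2})$.
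\end{lemma}

\begin{proof}
Write $\widetilde m:=m_{\widetilde\cA}$, $\Psi:=\widetilde m^\sharp$, and $\Psi_1:=\one_{\{\widetilde m=1\}}^\sharp$. The boxes of $\widetilde\cA$ are obtained from those of $\cA$ by multiplying the coordinate at $\infty$ by $T^i$. This multiplies $\mu$ by $R$. By \eqref{eq:loss} and \eqref{eq:hyp},
\[
 \E(\Psi-\Psi_1)\le2\int(\widetilde m-1)_+\,d\mu\le2R\Lambda\le2.
\]
Since $\E\Psi=R$ and $\Psi_1\le\Psi$, we have $R-2\le\E\Psi_1\le R$. Also $\E\Psi_1^2\le R+R^2$ by \eqref{eq:second}. Hence
\[
 \E(\Psi_1-R)^2\le5R.
\]

Let $\cG:=\{\Psi\le R+R^{3/4}\}$. Chebyshev's inequality for $\Psi_1$ and Markov's inequality for $\Psi-\Psi_1$ give $\Prob(\cG^c)\ll R^{-1/2}$. It follows that
\[
 \E\,\Psi_1\one_{\cG^c}\le R\,\Prob(\cG^c)+\E\abs{\Psi_1-R}\ll R^{1/2}.
\]
Thus $Z:=\Psi_1\one_\cG$ has mean $R-O(R^{1/2})$. Using $Z^2\ge2RZ-R^2$, we get
\[
 \E Z(Z-1)\ge R^2-O(R^{3/2}).
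\]
Over each $t$ there are at least $Z(t)(Z(t)-1)$ collisions that are not crowded. Since the total mass is at most $R^2$, the lemma follows.
\end{proof}

\subsection{Returning to the original scale}

\begin{proposition}\label{prop:transfer}
There is a subset $\cA_0\subset\cA$ with $\abs{\cA\setminus\cA_0}\ll R^{-1/2}q^k$ whose crowded collisions have mass $O(R^{-1/5})$.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the set of monic irreducible polynomials of degree $i$. Its size $I$ satisfies $R/(2i)\le I\le R$. For $P\in\mathcal P$, put
\[
 \cA_P:=\{\fa\in\cA:\fa_P=n_P\},
\]
and let $\beta_P$ be the mass of the crowded collisions of $\cA_P$. By Lemma~\ref{lem:conc} and \eqref{eq:hyp}, each $\cA_P$ omits $O(R^{-1/2}q^k)$ members of $\cA$. It suffices to bound the average of $\beta_P$.

For a collision $(\widetilde\fa,\widetilde\fb,\rho,x)$ of $\widetilde\cA$, say that $P\in\mathcal P$ is \emph{marked} if
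\[
 v_P(\rho)>\min\{\fa_P,\fb_P\},
\]
and let $\omega$ be the number of marked places. Requiring $r$ given places to be marked confines $\rho$ to a box of index $R^r$ in $B(\widetilde\fa)+B(\widetilde\fb)$. By \eqref{eq:RR} and \eqref{eq:modular}, these collisions have mass at most $R^{-r}\mu(B(\widetilde\fa))\mu(B(\widetilde\fb))$ for each pair $(\fa,\fb)$. Their total mass is therefore at most $R^{2-r}$. Taking $r=1$ and $r=2$, and integrating over all collisions of $\widetilde\cA$, we find that
\begin{equation}\label{eq:omega}
 \int\omega^2\le IR+I^2\le2IR.
\end{equation}

Fix $P\in\mathcal P$. Let $Y\subset K_P\subset\Ad$ be a set of representatives for the $R$ cosets of $\{v_P>n_P\}$ in $\{v_P\ge n_P\}$. The polynomial $P$ has divisor $P-i\infty$, so multiplication by $P$ maps $B(\fc)$ onto $B(\widetilde\fc+P)$. Hence, for $y\in Y$,
\begin{equation}\label{eq:inclusion}
 z\in B(\fc),\ \ \fc\in\cA_P
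 \quad\Longrightarrow\quad
 Pz+y\in B(\widetilde\fc).
\end{equation}
It follows that
\begin{equation}\label{eq:map}
 (\fa,\fb,\rho,x)\longmapsto(\widetilde\fa,\widetilde\fb,P\rho,Px+y)
\end{equation}
is a mass-preserving injection from the collisions of $\cA_P$ to the collisions of $\widetilde\cA$ at which $P$ is marked. Since $v_P(Px)>n_P$, different choices of $y$ have disjoint images.

The map $z\mapsto Pz+y$ is a bijection from $x+K$ to $Px+y+K$. By \eqref{eq:inclusion},
\[
 m_{\widetilde\cA}(Px+y)\ge m_{\cA_P}(x),
 \qquad
 \Phi_{\widetilde\cA}(\pi(Px+y))\ge\Phi_{\cA_P}(\pi(x)).
\]
Thus \eqref{eq:map} sends crowded collisions to crowded collisions. The crowded collisions of $\widetilde\cA$ at which $P$ is marked therefore have mass at least $R\beta_P$.

Sum over $P$ and apply Cauchy--Schwarz, Lemma~\ref{lem:thick}, and \eqref{eq:omega}. This gives
\[
 R\sum_{P\in\mathcal P}\beta_P\le\int_{\mathrm{crowded}}\omega\ll\bigl(R^{3/2}\cdot IR\bigr)^{1/2}.
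\]
The average of $\beta_P$ is thus $\ll R^{1/4}I^{-1/2}\ll i^{1/2}R^{-1/4}$. Since $i\le\log_2R$, this is $O(R^{-1/5})$.
\end{proof}

\begin{corollary}\label{cor:distant}
Assume \eqref{eq:hyp}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\cA\times\cA$ contains $\theta q^{2k}$ distant pairs, then
\[
 R\Lambda\ge(1-1/q)\theta-O(R^{-1/5}).
\]
\item If all pairs from a subset $\cA_1\subset\cA$ are close, then $\cA_1\times\cA$ contains $O(R^{-1/5}q^{2k})$ distant pairs.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\cA_0$ from Proposition~\ref{prop:transfer}, and write $\Phi_0:=\Phi_{\cA_0}\le\Phi$. Consider any set of $\theta'q^{2k}$ distant pairs. All but $O(R^{-1/2}q^{2k})$ of them lie in $\cA_0\times\cA_0$. By \eqref{eq:mass}, the uncrowded collisions of $\cA_0$ belonging to these pairs have mass at least
\begin{equation}\label{eq:uncrowded}
 (1-1/q)\theta'-O(R^{-1/5}).
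\end{equation}

There are at most $(R+R^{3/4})(\Phi_0(t)-1)_+$ uncrowded collisions over $t$. By \eqref{eq:loss} and \eqref{eq:hyp}, their total mass is at most $R\Lambda+R^{-1/4}$. Comparison with \eqref{eq:uncrowded} proves (i).

For (ii), consider the uncrowded collisions $(\fa,\fb,\rho,x)$ of $\cA_0$ over $t$ with $\fa\in\cA_1$. They all have the same $x$, because $\cA_1$ has no collisions. They then have the same $\fa$, because $m_{\cA_0}(x)=1$. Their number is therefore at most $(\Phi_0(t)-1)_+$, and their total mass is at most $\Lambda\le1/R$. Comparison with \eqref{eq:uncrowded} proves (ii).
\end{proof}

\section{Close pairs and balls of divisors}\label{sec:close}

\subsection{Balls}

For any divisor $\fm$ and any real $u$, define the \emph{ball}
\[
 \cN(\fm,u):=\{\fa:\deg\fa=k+1,\ \abs{\fa-\fm}_1\le u\}.
\]
Any two members of a ball of radius $k$ are close.

\begin{lemma}\label{lem:ball}
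Balls have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\abs{\cN(\fm,u)}\le8q^u$.
\item Suppose that $u$ is an integer and that $\cN(\fm,u)$ is nonempty. There are integers $a,b\ge0$ with $a+b\in\{u-1,u\}$ such that every member of the ball can be written as $\fm+\fp-\fn$, with $\fp,\fn$ effective of degrees $a,b$.
\item If $q\ge4$ and $\fm\ne\fm'$, then $\abs{\cN(\fm,k)\cap\cN(\fm',k)}\le16q^{k-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d:=k+1-\deg\fm$. If $\deg\fa=k+1$ and $\abs{\fa-\fm}_1=n$, then the positive and negative parts of $\fa-\fm$ have degrees $(n+d)/2$ and $(n-d)/2$. There are at most $4q^n$ such $\fa$, and summing over $n\le u$ gives (i). For (ii), take $a-b=d$, with $a+b$ the member of $\{u-1,u\}$ having the parity of $d$. Then add the same multiple of $\infty$ to both parts.

For (iii), put $s:=\abs{\fm-\fm'}_1\ge1$. Given $\fa$ in both balls, let $\fc$ be the coefficientwise median of $\fa,\fm,\fm'$. Then
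\[
 2\abs{\fa-\fc}_1+s=\abs{\fa-\fm}_1+\abs{\fa-\fm'}_1\le2k.
\]
The divisor $\fc$ lies coefficientwise between $\fm$ and $\fm'$, so there are at most $2^s$ possibilities for it. By (i), the intersection has at most $8\cdot2^sq^{k-s/2}\le16q^{k-1/2}$ members.
\end{proof}

\subsection{Finding a dense ball}

The next proposition adapts the argument of Green and Walker \cite{GW}, which builds on \cite{KM}. The analysis at one place follows \cite[Lemma~2.1]{GW}. We need a ball containing a large part of the original family, and for this reason we use the weight $q^{3s/4}$ below in place of the natural weight $q^s$.

\begin{proposition}\label{prop:gcd}
Let $\cA_1,\cA_2\subset\cA$ and $0<\eta\le1$. Suppose that $\cA_1\times\cA_2$ contains at least $\eta q^{2k}$ close pairs. Then there are divisors $\fm_1,\fm_2$ and integers $u_1,u_2\ge0$ such that
\[
 u_1+u_2+\abs{\fm_1-\fm_2}_1=2k,
 \qquad
 \abs{\cA_j\cap\cN(\fm_j,u_j)}\gg\eta^{20}q^k
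 \quad(j=1,2).
\]
\end{proposition}

\begin{proof}
Let $R_0$ and $\Theta$ be large absolute constants. Call a place \emph{small} if $\abs P\le R_0$. There are at most $2R_0+1$ small places.

Let $\cX\subset\cA_1$ and $\cY\subset\cA_2$ be nonempty. Call $P$ \emph{frozen} if $\fa_P$ is constant for $\fa\in\cX$ and $\fb_P$ is constant for $\fb\in\cY$. Let $s$ be the sum of $\abs{\fa_P-\fb_P}\deg P$ over the frozen places, let $r$ be the number of small frozen places, and let $E$ be the number of close pairs in $\cX\times\cY$. Choose $(\cX,\cY)$ to maximise
\[
 \frac{E^5}{(\abs\cX\abs\cY)^4}\,q^{3s/4}\,\Theta^r.
\]
For $(\cA_1,\cA_2)$ this quantity is at least $\eta^5q^{2k}$. Since $E\le\abs\cX\abs\cY$ and $\Theta^r\ll1$, the maximising pair satisfies
\begin{equation}\label{eq:quality}
 \frac{E^2}{\abs\cX\abs\cY}\,q^{3s/4}\gg\eta^5q^{2k}.
\end{equation}

\smallskip\noindent\emph{Step 1: one unfrozen place.}
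Let $P$ be a place that is not frozen. Let $x_i$ be the proportion of $\fa\in\cX$ with $\fa_P=i$, and let $y_j$ be the proportion of $\fb\in\cY$ with $\fb_P=j$. Let $\nu_{ij}$ be the proportion of the $E$ close pairs with $(\fa_P,\fb_P)=(i,j)$. Restricting to these two values freezes $P$ and keeps all frozen places frozen. Maximality therefore gives
\begin{equation}\label{eq:nu}
 \nu_{ij}\le(x_iy_j)^{4/5}\tau^{\abs{i-j}},
 \qquad
 \tau:=\abs P^{-3/20}\le2^{-3/20},
\end{equation}
with an additional factor $\Theta^{-1/5}$ on the right if $P$ is small. For sets $S,S'\subset\mathbb Z$ and any integer $h$, Cauchy--Schwarz gives
\begin{equation}\label{eq:diag}
 \sum_{\substack{i\in S,\ j\in S'\\ j-i=h}}(x_iy_j)^{4/5}
 \le\Biggl(\sum_{\substack{i\in S,\ j\in S'\\ j-i=h}}(x_iy_j)^{1/2}\Biggr)^{8/5}
 \le\Bigl(\sum_{i\in S}x_i\sum_{j\in S'}y_j\Bigr)^{4/5}.
\end{equation}
If $P$ were small, we would obtain $1=\sum\nu_{ij}\ll\Theta^{-1/5}$, which is false for large $\Theta$. Thus $\abs P>R_0$.

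Choose $\ell=\ell_P$ to maximise $x_\ell y_\ell$, and write $x_\ell y_\ell=1-\eps$. By \eqref{eq:nu} and \eqref{eq:diag}, the terms $\nu_{ij}$ with $i\ne j$ have sum $O(\tau)$. The diagonal terms have sum at most
\[
 (1-\eps)^{3/10}\sum_i(x_iy_i)^{1/2}\le(1-\eps)^{3/10}.
\]
Hence $\eps\ll\tau$, and $\eps$ is small when $R_0$ is large.

Both $\sum_{i\ne\ell}x_i$ and $\sum_{j\ne\ell}y_j$ are at most $\eps$. Applying \eqref{eq:nu} and \eqref{eq:diag} again, the terms with exactly one index equal to $\ell$ have sum $O(\tau\eps^{4/5})$. Those with neither index equal to $\ell$ have sum $O(\eps^{8/5})$. Therefore
\[
 1\le(1-\eps)^{4/5}+O(\tau\eps^{4/5})+O(\eps^{8/5}).
\]
As $\eps$ is small, this gives $\eps\ll\tau\eps^{4/5}$, that is, $\eps\ll\tau^5=\abs P^{-3/4}$. We conclude that
\begin{equation}\label{eq:both}
 \sum_{i\ne\ell,\ j\ne\ell}\nu_{ij}\ll\eps^{8/5}\ll\abs P^{-6/5}.
\end{equation}

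\smallskip\noindent\emph{Step 2: the centres.}
There are at most $2q^e$ places of degree $e$, so $\sum_{\abs P>R_0}\abs P^{-6/5}\ll R_0^{-1/5}$. By \eqref{eq:both}, if $R_0$ is large then at least $E/2$ of the close pairs $(\fa,\fb)$ have $\fa_P=\ell_P$ or $\fb_P=\ell_P$ at every unfrozen place.

Let $\fm_1$ and $\fm_2$ both have coefficient $\ell_P$ at each unfrozen place. At the frozen places, let them agree with the members of $\cX$ and of $\cY$ respectively. Then $\abs{\fm_1-\fm_2}_1=s$, and each of the pairs just described satisfies
\begin{equation}\label{eq:split}
 \abs{\fa-\fm_1}_1+s+\abs{\fb-\fm_2}_1=\abs{\fa-\fb}_1\le2k.
\end{equation}

\smallskip\noindent\emph{Step 3: the radii.}
Let $u_1\ge0$ be the least integer for which
\[
 N_1:=\abs{\cX\cap\cN(\fm_1,u_1)}\ge\frac E{4\abs\cY},
\]
and put $u_2:=2k-s-u_1$. Fewer than $E/4$ pairs have $\abs{\fa-\fm_1}_1<u_1$. By \eqref{eq:split}, at least $E/4$ pairs therefore have $\abs{\fb-\fm_2}_1\le u_2$. Thus $u_2\ge0$ and
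\[
 N_2:=\abs{\cY\cap\cN(\fm_2,u_2)}\ge\frac E{4\abs\cX}.
\]
Now \eqref{eq:quality} and Lemma~\ref{lem:ball}(i) give
\[
 \eta^5q^{2k-3s/4}\ll N_1N_2\le64q^{2k-s}.
\]
Hence $q^{s/4}\ll\eta^{-5}$, and so $N_1N_2\gg\eta^{20}q^{2k}$. Since $N_1,N_2\le q^k$, both are $\gg\eta^{20}q^k$.
\end{proof}

\subsection{Overlaps inside a ball}

Let $\cA_1=\cA\cap\cN(\fm,u)$ be nonempty, with $u$ an integer, and take $a,b$ from Lemma~\ref{lem:ball}(ii). There are $M:=Q_aQ_b$ pairs $(\fp,\fn)$ of effective divisors of degrees $a,b$. We call these pairs \emph{labels}. For each $\fa\in\cA_1$ fix one label with $\fa=\fm+\fp-\fn$. Distinct members of $\cA_1$ have distinct labels.

The first estimate is sharp and will be used for large fields.

\begin{lemma}\label{lem:full}
Let $1/q\le\eta\le\eta_0$, where $\eta_0$ is a sufficiently small absolute constant. If $\abs{\cA\cap\cN(\fm,k)}\ge(1-\eta)q^k$, then
\[
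 q\Lambda\ge1-O(\eta^{1/2}).
\]
\end{lemma}

\begin{proof}
The hypotheses imply that $q$ is large. Since $(1-\eta)q^k\le M\le4q^{a+b}$, we have $a+b=k$ and $M=(1+O(1/q))q^k$. Thus all but $O(\eta M)$ labels are used by $\cA_1$.

Call $\fn$ the \emph{active} part of a label if $b\ge1$, and call $\fp$ active if $b=0$. The active part has degree $g\ge1$. Let $\omega$ count the places of degree one in its support. There are $q+1$ places of degree one, so the averages of $\omega$ and $\omega^2$ over all labels are
\[
 (q+1)\frac{Q_{g-1}}{Q_g}\ge1
 \qquad\text{and}\qquad
 (q+1)\frac{Q_{g-1}}{Q_g}+(q+1)q\frac{Q_{g-2}}{Q_g}\le3.
\]
A \emph{flag} is a pair $(\fa,P)$, where $\fa\in\cA_1$ and $P$ is a place of degree one in the active part of its label. By Cauchy--Schwarz, the unused labels contribute $O(\eta^{1/2}M)$ to the sum of $\omega$. Hence there are at least $(1-O(\eta^{1/2}))M$ flags.

The \emph{stem} of a flag is obtained from its label by subtracting $P$ from the active part. There are at most $M/q$ stems. Call a flag \emph{rich} if at least $q^{1/2}$ flags have the same stem. At most $q^{-1/2}M$ flags are not rich. If $r(\fa)$ is the number of rich flags $(\fa,P)$, we therefore have
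\begin{equation}\label{eq:rich}
 \sum_{\fa\in\cA_1}r(\fa)\ge(1-O(\eta^{1/2}))q^k,
 \qquad
 \sum_{\fa\in\cA_1}r(\fa)^2\ll q^k.
\end{equation}

Suppose that $b\ge1$, and let $(\fa,P)$ be rich. Then $\fa+P-P'\in\cA$ for at least $q^{1/2}$ places $P'$, so $m\ge q^{1/2}$ on $B(\fa+P)$. For fixed $\fa$, the union of these $r(\fa)$ boxes has relative measure
\[
 1-(1-1/q)^{r(\fa)}\ge\frac{r(\fa)}q-\frac{r(\fa)^2}{q^2}
\]
in $B(\fa)$. By \eqref{eq:loss} and \eqref{eq:rich},
\[
 \Lambda\ge(1-q^{-1/2})q^{-k}\sum_{\fa\in\cA_1}\Bigl(\frac{r(\fa)}q-\frac{r(\fa)^2}{q^2}\Bigr)
 \ge\frac{1-O(\eta^{1/2})}q.
\]

Suppose that $b=0$, and let $(\fa,P)$ be rich. Then $\fa-P+P'\in\cA$ for at least $q^{1/2}-1$ places $P'\ne P$ of degree one, and $m\ge2$ on each $B(\fa+P')$. The union of these boxes has relative measure $\gg q^{-1/2}$ in $B(\fa)$. By \eqref{eq:rich} and Cauchy--Schwarz, $\gg q^k$ divisors $\fa$ have $r(\fa)\ge1$. Now \eqref{eq:loss} gives $\Lambda\gg q^{-1/2}$, which is more than is required.
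\end{proof}

The second estimate needs only positive density and will be used for small fields.

\begin{lemma}\label{lem:dense}
Fix $q$ and $\kappa>0$, and let $k$ be sufficiently large in terms of $q$ and $\kappa$. If $\abs{\cA\cap\cN(\fm,u)}\ge\kappa\max\{q^u,q^k\}$ for some integer $u$, then $\Lambda\gg_{q,\kappa}1$.
\end{lemma}

\begin{proof}
We have $\abs{\cA_1}\ge\kappa M/4$. This time, take the active part of a label to be a part of larger degree $g=\max\{a,b\}$. Lemma~\ref{lem:ball}(i) gives $8q^u\ge\kappa q^k$, so $g\to\infty$ with $k$. Since $\sum_P\abs P^{-1}$ diverges, there are integers $L\le L'$, depending only on $q$ and $\kappa$, such that
\[
 \sum_{e\ge L}q^{-e}<\frac\kappa{16},
 \qquad
 \prod_{L\le\deg P\le L'}\Bigl(1-\frac1{\abs P}\Bigr)<\frac\kappa{16}.
\]
For fixed $e$ we have $Q_{g-e}/Q_g\to q^{-e}$. By inclusion--exclusion, when $k$ is large at most $\kappa M/16$ labels have no place of degree in $[L,L']$ in their active part.

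For every $\fa\in\cA_1$ whose label does have such a place, subtract one such place to form a stem. There are at most $M\sum_{e\ge L}q^{-e}\le\kappa M/16$ possible stems. Thus at least half of the members $\fa$ of $\cA_1$ share a stem with another member $\fb$. In that case $\fa-\fb=P-P'$ for two places of the same degree, which is at most $L'$. Hence $\mu(B(\fa)\cap B(\fb))\ge q^{-k-L'}$, and \eqref{eq:loss} gives $\Lambda\ge\kappa q^{-L'}/4$.
\end{proof}

\section{The uniform lower bound}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
We prove that $q\Lambda\ge1-O(q^{-1/2000})$ when $q$ exceeds an absolute constant, and that $\Lambda\gg_q1$ for every $q$. These two statements imply the theorem, because the second is needed for only finitely many $q$.

\smallskip\noindent\emph{Large fields.}
We may assume that $\Lambda\le1/q$, so that Corollary~\ref{cor:distant} applies with $R=q$. Put $\eta:=q^{-1/1000}$. If $\cA\times\cA$ contains fewer than $\eta q^{2k}$ close pairs, then Corollary~\ref{cor:distant}(i) gives $q\Lambda\ge1-O(\eta)$. Assume therefore that it contains at least $\eta q^{2k}$ close pairs.

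Suppose that Proposition~\ref{prop:gcd} is applied with a density parameter $\gg\eta^{21}$. Each of the resulting balls then contains $\gg\eta^{420}q^k=q^{k-0.42}$ members of the corresponding set. Since $q$ is large, Lemma~\ref{lem:ball}(i) forces $u_1,u_2\ge k$. Hence $u_1=u_2=k$ and $\fm_1=\fm_2$, so the two balls coincide.

A first application, to $\cA\times\cA$, gives a divisor $\fm$ such that
\[
 \cA_1:=\cA\cap\cN(\fm,k)
 \qquad\text{satisfies}\qquad
 \abs{\cA_1}\gg\eta^{20}q^k.
\]
We claim that $\cA_2:=\cA\setminus\cA_1$ has fewer than $\eta q^k$ members. Otherwise $\abs{\cA_1\times\cA_2}\gg\eta^{21}q^{2k}$. All pairs from $\cA_1$ are close, so by Corollary~\ref{cor:distant}(ii) only $O(q^{2k-1/5})$ pairs in $\cA_1\times\cA_2$ are distant. Thus $\gg\eta^{21}q^{2k}$ of them are close. A second application of Proposition~\ref{prop:gcd} gives a ball $\cN(\fm',k)$ containing $\gg q^{k-0.42}$ members of each of $\cA_1$ and $\cA_2$. It meets $\cA_2$, so $\fm'\ne\fm$. For large $q$, the size of its intersection with $\cA_1$ contradicts Lemma~\ref{lem:ball}(iii). This proves the claim.

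Lemma~\ref{lem:full} now gives $q\Lambda\ge1-O(\eta^{1/2})=1-O(q^{-1/2000})$.

\smallskip\noindent\emph{A fixed field.}
Choose $R=q^i$, independently of $k$, so large that the error term in Corollary~\ref{cor:distant}(i) is at most $1/8$. We may assume that $\Lambda\le1/R$. If at least half of the pairs are distant, that corollary gives $\Lambda\ge1/(8R)$.

Otherwise, apply Proposition~\ref{prop:gcd} to $\cA\times\cA$ with $\eta=1/2$. Both balls contain $\gg q^k$ members of $\cA$. By Lemma~\ref{lem:ball}(i), $q^{u_2}\gg q^k$, and hence $q^{u_1}\le q^{2k-u_2}\ll q^k$. The first ball therefore satisfies the hypothesis of Lemma~\ref{lem:dense} with an absolute $\kappa>0$. This gives $\Lambda\gg_q1$ for all $k\ge k_0(q)$.

Finally, the sets $\pi(B(\fa))$ with $\fa\in\cA$ are subgroups of index $q^k$ in $\Ad/K$. Any two of them meet in measure at least $q^{-2k}$. Thus $\Lambda\ge q^{-2k}$ by \eqref{eq:loss}, which settles the range $k<k_0(q)$.
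\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a family of $C_k(q)$ speeds with loneliness below $q^{-k}$, and let $\cF$ consist of $q^k$ of them. The other speeds must cover the lonely times of $\cF$, and each of them covers measure $q^{-k}$. Hence
\[
 C_k(q)-q^k\ge q^k\Lambda_k(\cF).
\]
Theorem~\ref{thm:measure} gives the stated lower bound, and (ii) follows. For (i), combine it with $C_k(q)\le Q_k(q)=q^k+(1+O(1/q))q^{k-1}$.
\end{proof}

\section{Further questions}\label{sec:open}

\subsection{A uniform large-field conjecture}

Theorem~\ref{thm:main} suggests that the size of field required for Conjecture~\ref{conj:CR} does not depend on $k$.

\begin{conjecture}
There is an absolute constant $q_0$ such that $C_k(q)=Q_k(q)$ for all $q\ge q_0$ and all $k\ge1$.
\end{conjecture}

When Corollary~\ref{cor:distant}(i) is nearly an equality with $R=q$, a typical collision involves about $q$ speeds. If the family consists of the monic members of a generic $\Fq$-subspace, these speeds form a projective line. A natural first step would be to show that they lie almost entirely on a line in every nearly extremal family. Our argument controls their number but not their linear relations.

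\subsection{The small fields}

Theorems~\ref{thm:binary} and~\ref{thm:main} give
\[
 1<\liminf_{k\to\infty}\frac{C_k(2)}{2^k}\le\limsup_{k\to\infty}\frac{C_k(2)}{2^k}\le\frac{12}7<2.
\]

\begin{problem}
Does $C_k(q)/q^k$ converge for each fixed $q$? Determine the limit for $q=2$, if it exists, and decide whether Conjecture~\ref{conj:CR} fails over $\mathbb F_3$.
\end{problem}

\end{document}
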